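\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\def\C{\mathbb C}
\newcommand{\HH}{\mathrm H}
\newcommand{\Sph}{\mathrm S}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unknotting by one linking number]
{Unknotting Lagrangian $\Sph^1\times\Sph^{n-1}$\\ by one linking number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nemirovski's smooth isotopy classification of
Lagrangian embeddings $\Sph^1\times\Sph^{n-1}\hookrightarrow\R^{2n}$
for $n=3$ and $n\ge 5$.
\end{abstract}

\maketitle

\section{Introduction and overview}

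In this note an embedding is a smooth parametrised embedding, and an
isotopy is a smooth path of embeddings. An embedding of an $n$-manifold
in $\R^{2n}=\C^n$ is Lagrangian if it pulls the form
$\omega=\sum dx_k\wedge dy_k$ back to zero. The product
$\Sph^1\times\Sph^{n-1}$ has the well-known Lagrangian embedding
\begin{equation}
\label{example}
(\theta,u)\longmapsto \bigl(1+\tfrac12e^{i\theta}\bigr)u,
\qquad \theta\in\R/2\pi\Z,\quad u\in\Sph^{n-1}\subset\R^n.
\end{equation}
A second one is obtained by composing with the reflection
$\rho(\theta,u)=(-\theta,u)$. Our aim is a simpler proof of the
following result \cite[Theorem~1.1]{Ne2}.

\begin{thm}[Nemirovski]
\label{main}
For even $n\ge 6$, any two Lagrangian embeddings
$\Sph^1\times\Sph^{n-1}\hookrightarrow\C^n$ are smoothly isotopic.
For odd $n\ge 3$, exactly two smooth isotopy classes contain Lagrangian
embeddings, and precomposition with $\rho$ interchanges them.
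\end{thm}

The use of symplectic surgery in such problems goes back to
Luttinger~\cite{Lu} and Eliashberg--Polterovich~\cite{EP}.
Borrelli~\cite{Bo} combined it with embedding theory and settled the
case $n=8$. Working with holomorphic discs, Dimitroglou Rizell and
Evans~\cite[Corollary~E]{DE} treated all $n\ge 5$ under an additional
hypothesis (monotonicity if $n$ is odd, minimal Maslov number $n$ if
$n$ is even). The general case in~\cite{Ne2} rests on a surgery
introduced in~\cite[\S 6]{Ne1}. Polterovich and Schlenk~\cite{PS}
locate the resulting classes in an explicit family of smooth
embeddings, whose Whitney invariants they compute. For the dimensions
$n=2$ and $n=4$, about which the theorem makes no claim, see~\cite{DGI}
and~\cite{Bo}, and also Remark~\ref{four}.

\smallskip
The proof has two steps, which occupy Sections~\ref{surgery}
and~\ref{class}. Let $m=\{0\}\times\Sph^{n-1}$.

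\smallskip
\noindent
(1) A Weinstein neighbourhood of a Lagrangian
$L\cong\Sph^1\times\Sph^{n-1}$ frames the normal bundle of $L$
along~$m$. The pushoff of $m$ by the first vector of this framing is a
meridian of the core of the surgery from~\cite{Ne1}. The
Eliashberg--Floer--McDuff theorem then forces its linking number with
$L$ to be~$\pm1$. This is the first assertion of
\cite[Proposition~2.6]{Ne2}. The idea is Nemirovski's, and we give a
complete, shortened proof.

\smallskip
\noindent
(2) This linking number is already the Whitney invariant of the
embedding. For odd $n$, one sees this by averaging over two opposite
pushoffs, which deals with $n=3$, with $n\ge5$, and with the reflection
at the same time. For even $n$, the possible discrepancy is the parity
of a Chern number on $\Sph^n$, and that number is divisible by
$(n/2-1)!$. The classification of smooth embeddings by
Haefliger--Hirsch~\cite{HH} and Skopenkov~\cite{Sk1} finishes the proof.

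\smallskip
The rigidity theorem and the two classification theorems just named are
also the basis of~\cite{Ne2}. What we remove is most of the argument
that connects them. In~\cite{Bo,DE,Ne2} one first finds the
\emph{unlinked} normal field and then computes the homotopy class of an
associated map to a Stiefel manifold. In~\cite{Ne2} the first task takes
a second surgery and an analysis of the linking class. The second takes
the homotopy calculations of \cite[Lemma~6.14]{DE}, with $n=8$ as a
special case, and further arguments for $n=3$ (the
Bo\'echat--Haefliger lemma) and for the reflection. Neither task arises
here. Accordingly, we do not reprove the vanishing of the linking class
\cite[Theorem~2.7]{Ne2}, which turns out not to be needed for
Theorem~\ref{main}.

\section{Luttinger surgery, symplectic rigidity, and a linking number}
\label{surgery}

From now on $n\ge3$. As in~\cite{Ne1,Ne2}, we use the model
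$$
\Sigma=(\R^n\setminus\{0\})/(x\sim 2x),
$$
identified with $\Sph^1\times\Sph^{n-1}$ by
$x\mapsto(2\pi\log_2|x|,\,x/|x|)$. Then $m$ is the unit sphere
$\{|x|=1\}$, and $x_1,\dots,x_n$ are coordinates on a neighbourhood
of~$m$. Fix orientations of $\Sigma$, $m$, and~$\C^n$.

A \emph{normal field} for an embedding $j:\Sigma\to\C^n$ is a map
$\xi:m\to\C^n$ with $\xi(x)\notin dj(T_x\Sigma)$ for all $x\in m$.
A \emph{normal framing} consists of $n$ normal fields that form a basis
of $\C^n/dj(T_x\Sigma)$ at each $x\in m$. For a normal field $\xi$ and
small $t>0$, put
$$
\ell(j,\xi)=\lk\bigl(j(\Sigma),(j+t\xi)(m)\bigr)\in\Z.
$$
This number is unchanged by a homotopy of normal fields, such as adding
a tangent field to~$\xi$. It is also unchanged when $j$ and $\xi$ are
both carried along by an ambient isotopy.

Let $\Z$ act on $\R^n_x\times\R^n_y$ by the powers of the symplectic map
$(x,y)\mapsto(2x,y/2)$. The quotient of $\{x\ne0\}$ is $T^*\Sigma$, and
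$$
U=\bigl\{x\ne0,\ |x|\,|y|\le\eps\bigr\}/\Z
$$
is a closed disc bundle over the zero section $\{y=0\}/\Z=\Sigma$.
If $j$ is Lagrangian and $\eps>0$ is small, Weinstein's neighbourhood
theorem provides a symplectic embedding $\varphi:U\to\C^n$ with
$\varphi(x,0)=j(x)$. We call $\varphi$ a \emph{Weinstein chart}
for~$j$. The derivatives $\p_{y_1}\varphi,\dots,\p_{y_n}\varphi$ at the
points $(x,0)$ with $|x|=1$ form a normal framing.

Symplectic rigidity enters through the following theorem, see
\cite[Theorem~1.5]{McD} and~\cite{El}. We need only its consequence
$\HH_{n-1}(X;\Z)=0$.

\begin{thm}[Eliashberg--Floer--McDuff]
\label{EFM}
Let $X$ be a compact connected symplectic $2n$-manifold and
$D\subset\C^n$ a closed round ball. Suppose that a neighbourhood of
$\p X$ in $X$ is symplectomorphic to a neighbourhood of $\p D$ in~$D$,
and that every smooth map $\Sph^2\to X$ has zero symplectic area.
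Then $X$ is diffeomorphic to~$D$.
\end{thm}

\begin{prop}
\label{link}
If $\varphi$ is a Weinstein chart for a Lagrangian embedding
$j:\Sigma\to\C^n$, then $\ell(j,\p_{y_1}\varphi)=\pm1$.
\end{prop}

\begin{proof}
Write $L=j(\Sigma)$, identify $U$ with $\varphi(U)$, and take a round
ball $D$ containing $U$ in its interior. Exchanging the roles of $x$ and
$y$, consider
$$
U'=\bigl\{y\ne0,\ |x|\,|y|\le\eps\bigr\}/\Z,
$$
a closed disc bundle over $L'=\{x=0,\ y\neq0\}/\Z\cong\Sigma$.
By definition, $U\setminus L$ and $U'\setminus L'$ are the same
symplectic manifold. Replacing $U\subset D$ by $U'$ therefore gives a
compact connected symplectic manifold $X$ with
$$
X\setminus L'=D\setminus L.
$$
Since $L'$ has codimension $n\ge3$, any $2$-sphere in $X$ can be moved
into $X\setminus L'$, where the symplectic form is exact. Hence
$\HH_{n-1}(X;\Z)=0$ by Theorem~\ref{EFM}, and the boundary map
$$
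\HH_n(X,X\setminus L';\Z)\longrightarrow
\HH_{n-1}(X\setminus L';\Z)=\HH_{n-1}(D\setminus L;\Z)
$$
is onto. By the Thom isomorphism, the group on the left is generated by
any fibre of $U'$, for instance by the disc
$\{|x|\le1,\ y=\eps e_1\}$, where $e_1=(1,0,\dots,0)$. So the sphere
$\{|x|=1,\ y=\eps e_1\}$ generates $\HH_{n-1}(D\setminus L;\Z)$.
Seen in $U$, this sphere is the pushoff of $m$ along $\p_{y_1}\varphi$.
Linking with $L$ maps $\HH_{n-1}(D\setminus L;\Z)$ onto $\Z$, so it
takes a generator to~$\pm1$.
\end{proof}

\section{Classification of embeddings}
\label{class}

Fix a reference embedding $g:\Sigma\to\C^n$. The \emph{Whitney
invariant} $W_g(j)$ of an embedding $j$ is the class in
$\HH_1(\Sigma\times[0,1])=\HH_1(\Sigma)$ of the self-intersection curve
of a generic homotopy from $g$ to~$j$. The coefficients are $\Z$ for odd
$n$ and $\Z/2\Z$ for even~$n$, see \cite[\S 2]{Sk2}. It is an isotopy
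invariant, and $W_g(g)=0$. Taking the intersection number with $m$, we
regard $W_g(j)$ as an element of $\Z$ or $\Z/2\Z$.

\begin{thm}
\label{smooth}
{\rm (a)} If $n\ge4$, then embeddings $\Sigma\to\C^n$ with equal
invariants $W_g$ are isotopic.

{\rm (b)} If $n=3$ and $g(\Sigma)\subset\R^5$, then for each integer
$k\ne0$ there are exactly $|k|$ isotopy classes of embeddings
with $W_g=k$.
\end{thm}

Part (a) is due to Haefliger and Hirsch \cite[Theorem~(2.4)]{HH}; for
this formulation see \cite[Theorem~2.13]{Sk2}. Part (b) is Skopenkov's
Classification Theorem \cite[\S 1]{Sk1} for $\Sph^1\times\Sph^2$.

We recall the usual way of computing $W_g$, cf.~\cite[\S 1]{Sk1}.
Choose a closed $n$-ball $B\subset\Sigma\setminus m$. After an ambient
isotopy, any embedding $j$ coincides with $g$ outside~$B$. (The closure
of $\Sigma\setminus B$ shrinks into any neighbourhood of an
$(n-1)$-dimensional spine. The restrictions of $j$ and $g$ to it are
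therefore regularly homotopic by Smale--Hirsch theory, and a generic
regular homotopy is an isotopy near the spine because $2(n-1)+1<2n$.)
Now use a homotopy from $g$ to $j$ that moves only~$B$. Its
self-intersection curve meets $m\times[0,1]$ exactly when the moving
ball passes through $g(m)$. So, with a suitable overall sign convention,
$W_g(j)$ is the linking number of the cycle
$j(B)-g(B)=j(\Sigma)-g(\Sigma)$ with~$g(m)$. Replacing $g(m)$ by a small
pushoff, we get
\begin{equation}
\label{whitney}
W_g(j)=\ell(j,\xi)-\ell(g,\xi)\qquad\text{if $j=g$ outside $B$.}
\end{equation}
Here $\xi$ is \emph{any} normal field, and the right-hand side is read
modulo~$2$ for even~$n$.

Every embedding has a normal framing, since its normal bundle over $m$
is stably trivial and has rank greater than $\dim m$. A framing
describes how $\ell$ depends on the normal field.

\begin{lem}
\label{degree}
Let $\xi_1,\dots,\xi_n$ be a normal framing for $j$. There is a sign
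$s=\pm1$ such that for every map $a:m\to\R^n\setminus\{0\}$,
$$
\ell\Bigl(j,\sum a_k\xi_k\Bigr)=\ell(j,\xi_1)+s\deg a,
$$
where $\deg a$ is the degree of $a/|a|:m\to\Sph^{n-1}$.
\end{lem}

\begin{proof}
The framing identifies a small normal sphere bundle over $m$ with
$m\times\Sph^{n-1}$. In this product, the graph of $a/|a|$ has homology
class $[m\times\{e_1\}]+(\deg a)\,[\{\mathrm{pt}\}\times\Sph^{n-1}]$.
The last sphere is a meridian of $j(\Sigma)$, so its linking number $s$
with $j(\Sigma)$ is~$\pm1$.
\end{proof}

\begin{prop}
\label{odd}
Let $n\ge3$ be odd and let $j:\Sigma\to\C^n$ be a Lagrangian embedding.
Then $j$ and $j\circ\rho$ are not isotopic, and every Lagrangian
embedding of $\Sigma$ is isotopic to one of them.
\end{prop}

\begin{proof}
For an arbitrary embedding $f:\Sigma\to\C^n$ with a normal field $\xi$,
set
$$
w(f)=\tfrac12\bigl(\ell(f,\xi)+\ell(f,-\xi)\bigr).
$$
As $n$ is odd, $\deg(-a)=-\deg a$. Lemma~\ref{degree} thus gives
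$w(f)=\ell(f,\xi_1)$ for every $\xi$ and every normal framing
$\xi_1,\dots,\xi_n$. In particular, $w(f)$ does not depend on $\xi$ and
is an isotopy invariant. By Proposition~\ref{link}, it equals $\pm1$ if
$f$ is Lagrangian.

The reflection $\rho$ fixes $m$ pointwise and reverses the orientation
of~$\Sigma$. Hence $w(j\circ\rho)=-w(j)$. So $j$ and $j\circ\rho$ are
not isotopic, and they realise both values $\pm1$.

Take for $g$ the inclusion
$\Sph^1\times\Sph^{n-1}\subset\R^2\times\R^n\subset\R^{2n-1}\subset\R^{2n}$.
The two pushoffs of $g(m)$ perpendicular to $\R^{2n-1}$ lie in open
half-spaces disjoint from $g(\Sigma)$, so $w(g)=0$.
Averaging~\eqref{whitney} over $\xi$ and $-\xi$ now shows that $W_g=w$.
By Theorem~\ref{smooth}, each of the values $\pm1$ is taken by only one
isotopy class.
\end{proof}

For even $n$ we use Bott's integrality theorem: \emph{the Chern number
$c_k$ of a complex vector bundle over $\Sph^{2k}$ is divisible by
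$(k-1)!$}, see~\cite{Bt} or \cite[Ch.~20, \S 9]{Hu}. It replaces the
case-by-case study of unitary frames in~\cite{Bo,DE,Ne2}.

\begin{prop}
\label{even}
If $n\ge6$ is even, then any two Lagrangian embeddings
$j,g:\Sigma\to\C^n$ are isotopic.
\end{prop}

\begin{proof}
Let $\varphi$ and $\psi$ be Weinstein charts for $j$ and~$g$. Choose an
ambient isotopy $h_t$ with $h_0=\mathrm{id}$ and $h_1\circ j=g$
outside~$B$, and consider the homotopy
$$
G_t:m\to\mathrm{GL}_+(2n,\R),\qquad
G_t(x)=\bigl(d\psi_{(x,0)}\bigr)^{-1}\circ d(h_t\circ\varphi)_{(x,0)}.
$$
The matrices $G_0(x)$ are symplectic. Since $h_1\circ j=g$ near $m$, we
have
$$
G_1=\begin{pmatrix}I&*\\0&A\end{pmatrix}
\qquad\text{with}\quad A:m\to\mathrm{GL}_+(n,\R).
$$
Let $a=Ae_1$ be the first column of~$A$. The normal field
$\xi=dh_1(\p_{y_1}\varphi)$ equals $\sum a_k\,\p_{y_k}\psi$ up to a
tangent field. Proposition~\ref{link}, applied to both embeddings, and
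Lemma~\ref{degree} give
$$
\ell(h_1\circ j,\xi)=\pm1,\qquad \ell(g,\xi)=\pm1\pm\deg a.
$$
Thus $W_g(j)\equiv\deg a\pmod 2$ by~\eqref{whitney}.

Let $E$ be the oriented rank $n$ bundle over $\Sph^n$ with clutching
function~$A$. The section equal to $e_1$ over one hemisphere has
boundary values $a$ in the trivialisation over the other, so the Euler
number of $E$ is $\pm\deg a$. The bundle $\R^n\oplus E$ is clutched by
$G_1$, and hence also by~$G_0$. As the symplectic group deformation
retracts onto $\mathrm U(n)$, this bundle underlies a complex vector
bundle~$V$. Euler and Chern classes reduce modulo $2$ to
Stiefel--Whitney classes \cite[Property~9.5, Problem~14-B]{MS}, so
evaluating on $[\Sph^n]$ we find
\begin{equation}
\label{chern}
W_g(j)\equiv e(E)\equiv w_n(E)=w_n(V)\equiv c_{n/2}(V)\pmod 2.
\end{equation}
The last number is divisible by $(n/2-1)!$, which is even for $n\ge6$.
So $W_g(j)=0=W_g(g)$, and Theorem~\ref{smooth}(a) applies.
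\end{proof}

\begin{rem}
\label{four}
Formula~\eqref{chern} holds for $n=4$ as well, and shows that $j$ and
$g$ are then isotopic if and only if $c_2(V)$ is even. Bott's theorem
imposes no condition in this dimension, and both parities occur by
Borrelli's examples~\cite{Bo}.
\end{rem}

Since Lagrangian embeddings exist by~\eqref{example},
Propositions~\ref{odd} and~\ref{even} prove Theorem~\ref{main}.

\end{document}
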